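# Random-field Ising model: Critical-field bounds and exact response functions at zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ground states of the random-field Ising model analytically. For any symmetric field distribution, the averaged response to an applied field is bounded above and below by generating functions of self-avoiding walks. For a class of distributions the two bounds coincide and give the response exactly. The class contains wide uniform distributions on every lattice, and the equal-weight trimodal distribution at $h=2J$ on the diamond lattice. We also derive a criterion for ferromagnetic order with explicit constants. It follows that the critical field of the Gaussian model on the cubic lattice obeys $0.238\le h_{\rm c}/J\le 3.74$. Earlier rigorous work gave an upper bound of about $15$ and no numerical lower bound. The cubic trimodal model is shown to remain ordered at every field strength if the fraction of zero fields is at least $1-10^{-6}$. Critical exponents are not determined.

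## 1. Introduction

The random-field Ising model (RFIM) describes the competition between ferromagnetic exchange and quenched local fields. Its Hamiltonian is

$$\mathcal H=-J\sum_{\langle i,j\rangle}\sigma_i\sigma_j-\sum_i h_i\sigma_i, \tag{1}$$

where $\sigma_i=\pm1$ and the $h_i$ are independent, with a common symmetric distribution. We set $J=1$, work at $T=0$, and write $[\cdots]$ for the disorder average.

Imry and Ma [1] predicted that order survives weak disorder for $d\ge3$. This was proved by Imbrie [2] and by Bricmont and Kupiainen [3], and Ding and Zhuang [4] found a short proof. These works do not specify how weak the disorder must be.

At strong disorder, the influence of the boundary decays exponentially [5, 6]. The best explicit condition known to us is $\mathbb P(|h_i|\le 2d)<p_{\rm c}^{\rm site}$, where $p_{\rm c}^{\rm site}$ is the site-percolation threshold [6, theorem A.1]. The condition for general graphs in [7] is more restrictive.

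Two distributions have received particular attention. The first is the Gaussian of standard deviation $h$. On the cubic lattice the condition of [6] requires $h\gtrsim15$, even with the numerical value $p_{\rm c}^{\rm site}\approx0.3116$. The second is the trimodal distribution

$$\mathcal P(h_i)=p\,\delta(h_i)+\frac{1-p}{2}\,\{\delta(h_i-h)+\delta(h_i+h)\}, \tag{2}$$

which Mattis [8] proposed, at $p=1/3$, as a substitute for the Gaussian. In mean-field theory it has an ordered phase at arbitrarily large $h$ [9].

Theodorakis and Fytas [10] simulated both models on the cubic lattice. They estimated $h_{\rm c}=2.274(4)$ for the Gaussian and $2.745(7)$ for the equal-weight trimodal model, with a common exponent $\nu\approx1.37$; see also [11]. They left the phase diagram in the $h$–$p$ plane as an open problem.

The aim of this work is to obtain quantitative statements on these questions that are proved rather than extrapolated. There are three.

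1. The averaged response function lies between two self-avoiding-walk two-point functions. For a class of discrete and continuous distributions it equals such a function, in any dimension. Distributions in this class with the same walk fugacity have identical averaged responses.
2. The Gaussian critical field on the cubic lattice lies in $[0.238,\,3.74]$. On $\mathbb Z^d$ our upper bound grows like $d$, whereas that of [6] grows like $d^2$.
3. The trimodal model has $h_{\rm c}(1/3)\ge0.29$ on the cubic lattice and $h_{\rm c}(1/3)\le2$ on the diamond lattice. On the cubic lattice, $h_{\rm c}(p)=\infty$ for $p\ge1-10^{-6}$.

To our knowledge the exact formula and all these explicit bounds are new. The bounds are much wider than the error bars of [10, 11], and we do not prove equality of critical exponents.

Several of our tools are borrowed.

- The recursion of section 2.1 is the $T=0$ form of Weitz's construction [12]. It was combined with a percolation estimate for the RFIM in [7]; we instead average it one field at a time.
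- The connective constant enters high-temperature bounds for models without disorder in [13, 14].
- The joint reversal of spins and fields is due to Ding and Zhuang [4].
- Coarse-graining of contours goes back to [15, 16], and the $3^n$ contour count to Ruelle [17]. We obtain usable constants by sampling contours on randomly shifted grids.

Section 2 sets up the tools. Section 3 contains the results valid for general distributions, and section 4 applies them to the Gaussian and trimodal models. Section 5 summarizes.

## 2. Ground-state protocol

We consider a periodic lattice with equivalent sites and coordination number $\kappa$. Let $\Lambda_L$ be the set of sites in the cube $[-L,L]^d$, with all spins outside fixed to $+1$, or all to $-1$.

Discrete fields allow degenerate ground states. We therefore put $\sigma_0^\pm=+1$ if some ground state with the given boundary condition has spin up at the origin, and $\sigma_0^\pm=-1$ otherwise. Define

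$$m_L=\tfrac12[\sigma_0^+-\sigma_0^-].$$

The model is called *ferromagnetic* if $\liminf m_L>0$, and *paramagnetic* if $m_L$ decays exponentially in $L$. We do not assume that the transition is unique. A bound $h_{\rm c}\ge h_1$ means that the model is ferromagnetic for all $h<h_1$, and $h_{\rm c}\le h_2$ that it is paramagnetic for all $h>h_2$.

### 2.1. Removing a spin

For a finite set $\Lambda$ and non-random applied fields $f_i$, let

$$F_\Lambda(f)=\max_\sigma\Big\{\sum_{\langle i,j\rangle\subset\Lambda}\sigma_i\sigma_j+\sum_{i\in\Lambda}(h_i+f_i)\sigma_i\Big\}.$$

The two boundary conditions correspond to $f=\pm b$, where $b_i$ is the number of neighbors of $i$ outside $\Lambda$.

Fix $i\in\Lambda$, and let $F^\pm$ be the maximum restricted to $\sigma_i=\pm1$. The *cavity field*

$$a_i^\Lambda(f)=\tfrac12(F^+-F^-)-h_i$$

does not depend on $h_i$. Some ground state has $\sigma_i=+1$ exactly when $h_i+a_i^\Lambda(f)\ge0$. We write $\theta(x)=\frac12(|x+1|-|x-1|)$ for $x$ clipped to $[-1,1]$.

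**Lemma 1.** *Let $j_1,\dots,j_r$ be the neighbors of $i$ in $\Lambda$. Let $g^{(s)}$ equal $+1$ at $j_1,\dots,j_{s-1}$, $-1$ at $j_{s+1},\dots,j_r$, and $0$ elsewhere. Then*

$$a_i^\Lambda(f)=f_i+\sum_{s=1}^r\theta\Big(h_{j_s}+a_{j_s}^{\Lambda\setminus i}\big(f+g^{(s)}\big)\Big). \tag{3}$$

*In particular, $a_i^\Lambda(f)$ is non-decreasing in $f$.*

*Proof.* Fixing $\sigma_i=\pm1$ adds a field $\pm1$ at each neighbor. With $e$ the indicator of the neighbors,

$$a_i^\Lambda(f)=f_i+\tfrac12\{F_{\Lambda\setminus i}(f+e)-F_{\Lambda\setminus i}(f-e)\}.$$

Switch the added fields from $-1$ to $+1$ one at a time. At step $s$, as a function of the field $t$ added at $j_s$, the maximum equals a constant plus $|h_{j_s}+a_{j_s}^{\Lambda\setminus i}(f+g^{(s)})+t|$. Half the difference between $t=1$ and $t=-1$ is the $s$-th term of (3). Monotonicity follows by induction on $|\Lambda|$. ∎

### 2.2. Reversing a droplet

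In the rest of this section the lattice is $\mathbb Z^3$. We write $\partial A$ for the set of bonds with exactly one end in $A$. A *droplet* is a finite connected set $A\ni0$ with connected complement.

Let $F(B)$ denote $F_{\Lambda_L}(+b)$ after the random fields in $B$ have been reversed. We say that a field distribution *obeys* a function $\psi$ if

$$\ln\big[e^{t(g(h_i)-[g(h_i)])}\big]\le\psi(t) \tag{4}$$

for all $t>0$ and all 1-Lipschitz functions $g$.

**Lemma 2** (after [4]).

*(i) Suppose that a ground state with plus boundary has $\sigma_0=-1$. Let $A$ be the minus cluster of the origin with its holes filled. Then $A$ is a droplet, and $F(A)-F(\varnothing)\ge2|\partial A|$.*

*(ii) Let the fields be independent and symmetric, not necessarily identically distributed, and let each obey $\psi$. Then for finite sets $B,B'$ and $t,u>0$,*

$$\mathbb P\Big(\tfrac12\{F(B)-F(B')\}>\frac{u+|B\triangle B'|\,\psi(t)}{t}\Big)\le e^{-u}. \tag{5}$$

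*Proof.* (i) The set $A$ is connected and lies in $\Lambda_L$. Its complement is the infinite component of the complement of the cluster. Every bond of $\partial A$ is unsatisfied. Reversing both spins and fields in $A$ satisfies these bonds and changes no other term.

(ii) Fix the fields outside $B\triangle B'$. Then $Y=\frac12\{F(B)-F(B')\}$ is an odd function of the remaining fields, so it has mean zero. It is 1-Lipschitz in each of them. Reveal them one at a time and apply (4) to each martingale increment. This gives $[e^{tY}]\le e^{|B\triangle B'|\psi(t)}$, and (5) follows from Markov's inequality. ∎

### 2.3. Sampling a droplet on coarse grids

Let $A$ be a droplet with $|\partial A|=n$. Then $A\subset[-n,n]^3$, and $|A|\le n^{3/2}$ by the isoperimetric inequality. Put $\ell_k=5^k$, and let $K$ be the least integer with $\ell_K\ge\sqrt n$.

For a shift $w\in\{0,\dots,\ell_K-1\}^3$, let $\pi_k(x)$ be the point of the grid $w+\ell_k\mathbb Z^3$ nearest to $x$. Set

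$$A_k=\{x:\pi_k(x)\in A\}\quad(0\le k\le K),\qquad A_{K+1}=\varnothing .$$

Thus $A_0=A$. The grids are nested, so $A_k$ and $w$ determine $A_{k+1}$.

Let $N_k$ be the number of bonds of the $k$-th grid, each of length $\ell_k$, with exactly one end in $A$. Define

$$E_0=n\ln3,\qquad E_k=\frac{n}{2\ell_k^2}+N_k\ln\big(9\sqrt{\ell_k}\big)\quad(k\ge1),$$

and the constants

$$V_k=1.2\cdot5^k,\qquad S_0=1.1,\qquad S_k=(2.7+0.81k)\,25^{-k}\quad(k\ge1). \tag{6}$$

**Lemma 3.**

*(i) For $0\le k\le K$, the average over $w$ of $|A_k\triangle A_{k+1}|$ is at most $V_kn$, and that of $E_k$ is at most $S_kn$.*

*(ii) For fixed $n,w,k$ and $N_k$, there are at most $Cn^4e^{E_k}$ possible pairs $(A_k,A_{k+1})$, where $C$ is an absolute constant.*

*Proof.* (i) Let $k<K$. For uniform $w$, the joint law of $\pi_k(x)-x$ and $\pi_{k+1}(x)-x$ does not depend on $x$. Their difference $v$ is uniform on $\ell_k\{-2,\dots,2\}^3$. Hence the average of $|A_k\triangle A_{k+1}|$ equals that of $|A\triangle(A+v)|$.

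If $n_\alpha$ counts the bonds of $\partial A$ in direction $\alpha$, then $|A\triangle(A+v)|\le\sum_\alpha|v_\alpha|n_\alpha$. The mean of $|v_\alpha|$ is $\frac65\ell_k$, which gives the first bound. For $k=K$ the average is $|A|\le\ell_Kn$.

Each bond counted by $N_k$ contains a bond of $\partial A$, so $N_k\le n$. A given bond lies on a grid line with probability $\ell_k^{-2}$, so the average of $N_k$ is at most $n/\ell_k^2$. The second bound follows from $\frac12+\ln9<2.7$, $\frac12\ln5<0.81$ and $\ln 3<1.1$.

(ii) Call a finite set of bonds *closed* if every elementary square contains an even number of them. Closed sets are exactly the boundaries of finite sets of sites, so a non-empty one has at least six bonds.

A closed set can be listed as follows. Choose a starting bond. While the listed part is not closed, take the first square, in a fixed order, containing an odd number of listed bonds. One of its at most three unlisted bonds belongs to the set; add it and record the choice. When the listed part is closed but incomplete, choose a new starting bond.

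The bonds added from one start to the next form a closed set. A closed set of $N$ bonds is therefore specified by $M\le N/6$ starting bonds and $N-M$ ternary choices.

*The case $k=0$.* If $\partial B\subset\partial A$, the indicator of $B$ is constant on $A$ and on its complement, since both are connected. So $\partial A$ has no proper non-empty closed subset, and $M=1$. This gives at most $Cn^33^n$ droplets.

It also shows that $\partial A$ is connected, if bonds of a common square are called adjacent, because each component is closed. Thus some walk of at most $2n$ steps visits all of $\partial A$. Each step moves the bond midpoint by $1$ in the $\ell^1$ norm.

*The case $k\ge1$.* Write $\ell=\ell_k$ and $N=N_k$, and assume $N>0$, since otherwise $A_k$ is empty. Mark one bond of $\partial A$ inside each of the $N$ coarse bonds. Order the coarse bonds by the first visits of the walk to their marks. Apply the listing on the coarse grid, always starting at the earliest unlisted bond.

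A mark lies within $\ell/2$ of the midpoint of its coarse bond. Hence the distances between successive starting bonds, in units of $\ell$, add up to at most $2n/\ell+M$.

In these units the midpoints form three translates of $\mathbb Z^3$. For $\lambda>0$, the sum of $e^{-\lambda\cdot{\rm distance}}$ from one midpoint to all midpoints is therefore at most $3(1+2/\lambda)^3$. Take $\lambda=1/(4\ell)$. Since $\ell\ge5$, the number of sequences of $M$ starting bonds is at most

$$Cn^3e^{\lambda(2n/\ell+M)}\{3(1+8\ell)^3\}^M\le Cn^3e^{n/(2\ell^2)}\{3(9\ell)^3\}^M .$$

Multiply by $3^{N-M}$ and sum over $M\le N/6$. The result is at most $Cn^4e^{n/(2\ell^2)}3^N(9\ell)^{N/2}=Cn^4e^{E_k}$. Finally, the coarse boundary determines $A_k$, and hence the pair. ∎

## 3. Universality aspects

### 3.1. Response functions and self-avoiding walks

We return to a general lattice. Let

$$G_z^\Lambda(i,j)=\sum_{\gamma:\,i\to j}z^{|\gamma|}$$

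be the sum over self-avoiding walks in $\Lambda$, where $|\gamma|$ is the number of steps. Let $c_n$ count the $n$-step self-avoiding walks from the origin, and let $\mu=\lim c_n^{1/n}\le\kappa-1$ be the connective constant.

The field distribution enters only through

$$q(a)=\mathbb P(|h_i+a|<1).$$

Fix $H\ge0$, and call $f$ *admissible* for $\Lambda$ if $|f_i|\le b_i+H$ for all $i\in\Lambda$. Let $q_-$ and $q_+$ be the essential infimum and supremum of $q(a)$ over $|a|\le\kappa-1+H$.

**Theorem 1.** *For every finite $\Lambda$ and admissible $f\le f'$,*

$$\sum_jG^\Lambda_{q_-}(i,j)(f'_j-f_j)\le\big[a_i^\Lambda(f')-a_i^\Lambda(f)\big]\le\sum_jG^\Lambda_{q_+}(i,j)(f'_j-f_j). \tag{7}$$

*If $q_-=q_+=z$, then for every admissible $f$,*

$$\big[a_i^\Lambda(f)\big]=\sum_jG_z^\Lambda(i,j)f_j . \tag{8}$$

*Proof.* We use induction on $|\Lambda|$. For a single site, $a_i=f_i$.

In the $s$-th term of (3), let $a\le a'$ be the cavity fields of $j_s$ corresponding to $f$ and $f'$. Neither depends on $h_{j_s}$. The site $j_s$ has $\kappa-b_{j_s}-1$ neighbors in $\Lambda\setminus i$, and $g^{(s)}$ vanishes at $j_s$. So (3) gives $|a|,|a'|\le\kappa-1+H$.

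Averaging over $h_{j_s}$ alone turns $\theta(h_{j_s}+a')-\theta(h_{j_s}+a)$ into

$$\int_a^{a'}q(x)\,{\rm d}x,$$

which lies between $q_-(a'-a)$ and $q_+(a'-a)$.

Removing $i$ raises $b$ by one at each of its neighbors. Therefore $f+g^{(s)}$ and $f'+g^{(s)}$ are admissible for $\Lambda\setminus i$, and their difference is still $f'-f$. The induction hypothesis bounds $[a'-a]$. Summing over $s$ and using

$$G_z^\Lambda(i,j)=\delta_{ij}+z\sum_sG_z^{\Lambda\setminus i}(j_s,j)$$

proves (7).

If $q_-=q_+$, apply (7) between the smallest admissible field and an arbitrary one. This shows that the two sides of (8) differ by a constant. Both vanish at $f=0$, by symmetry of the distribution. ∎

We call a distribution *flat* if $q_-=q_+$. There are two basic examples.

**Uniform fields.** Let $h_i$ be uniform on $[-W,W]$ with $W\ge\kappa+H$. Then $z=1/W$. Since $|a_i|\le W$, averaging over $h_i$ gives $[\sigma_i]=[a_i]/W$.

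For $W>\kappa$, the averaged connected correlation function is therefore exactly

$$\frac{\partial[\sigma_i]}{\partial f_j}=\frac1W\,G^\Lambda_{1/W}(i,j). \tag{9}$$

The boundary contribution to (8) vanishes as $L\to\infty$, because $\mu<W$. So in a uniform applied field $0\le H\le W-\kappa$, the infinite-volume magnetization is exactly linear:

$$[\sigma_0]=H\sum_{n\ge0}c_nW^{-n-1}. \tag{10}$$

**Equal-weight discrete fields.** Let $h_i$ take $r$ values, spaced by $2$, with equal probabilities. Then $q(a)=1/r$ for almost every $|a|\le r$, so the distribution is flat whenever $r\ge\kappa-1+H$.

The case $r=3$ is the trimodal distribution with $p=1/3$ and $h=2$. It is flat, with $H=0$, on every lattice with $\kappa\le4$, including the three-dimensional diamond lattice. There the mean field induced at the origin by a plus boundary is

$$\big[a_0^\Lambda(b)\big]=\sum_jG^\Lambda_{1/3}(0,j)\,b_j . \tag{11}$$

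As a check on a graph with a loop, take a $2\times2$ block of the square lattice. Equation (11) gives $2(1+\frac23+\frac29+\frac2{27})=4-\frac2{27}$. Directly, $a_0=4$ unless the other three fields all equal $-2$, in which case $a_0=2$. The two calculations agree.

Equation (8) is an exact form of equivalence between discrete and continuous disorder. On the cubic lattice, for instance, equal weights on $\{0,\pm2,\pm4,\pm6\}$ and the uniform distribution on $[-7,7]$ give the same mean cavity fields. This holds in every finite volume and for every boundary condition.

### 3.2. A criterion for the paramagnetic phase

**Theorem 2.** *Suppose that the distribution has a bounded density or finite support. If $q_+\mu<1$, with $H=0$, the model is paramagnetic.*

*Proof.* Let $\Gamma_L=\sum_jG^{\Lambda_L}_{q_+}(0,j)b_j$. Only walks reaching the boundary contribute, so $\Gamma_L$ decays exponentially. Put $a(s)=a_0^{\Lambda_L}(sb)$ for $|s|\le1$. Then

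$$m_L=\mathbb P\big(-a(1)\le h_0<-a(-1)\big).$$

If the density is bounded by $\rho$, (7) gives $m_L\le2\rho\,\Gamma_L$.

Suppose instead that the support is finite. Each of $F^\pm$ is a maximum of affine functions of $s$. The slopes are integers of size at most $\kappa|\Lambda_L|$. The intercepts lie in a non-random set whose size is polynomial in $L$. Hence $[-1,1]$ splits into polynomially many non-random intervals, on each of which $2a(s)$ is affine with a non-negative integer slope.

By (7), the mean of that slope is at most $2\Gamma_L$. It is thus non-zero with probability at most $2\Gamma_L$. Summing over the intervals shows that $m_L\le\mathbb P(a(1)\ne a(-1))$ decays exponentially. ∎

The same criterion is sharp on a tree. Take the Bethe lattice with $\kappa=4$, and trimodal fields with $p=1/3$ and $h=2$, so that $q_+\mu=1$. With a plus boundary every term of (3) equals $\theta(h_j+3)=1$, and all spins point up.

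### 3.3. A criterion for the ferromagnetic phase

**Theorem 3.** *On $\mathbb Z^3$, let the field distribution be symmetric and give positive probability to every neighborhood of zero. Let it obey a function $\psi$ with $\psi(t)\ge ct^2$ for some $c>0$. Suppose there are numbers $t_k$ with $\inf_k12^kt_k>0$ and*

$$\Sigma:=\sum_{k\ge0}\frac{S_k+V_k\,\psi(t_k)}{t_k}<1. \tag{12}$$

*Then the model is ferromagnetic.*

*Proof.* We first exclude large droplets, for any independent symmetric fields that obey $\psi$.

Fix $n$. Apply (5) to every possible pair $(A_k,A_{k+1})$, with $t=t_k$ and $u=E_k+10\ln n$. There are $O(n^{3/2})$ shifts, $O(\ln n)$ levels, and at most $n+1$ values of $N_k$. By lemma 3(ii), outside an event of probability $O(n^{-3})$, none of these deviations occurs.

In that case, summing over $k$ gives

$$\tfrac12\{F(A)-F(\varnothing)\}\le\sum_{k=0}^K\frac{E_k+|A_k\triangle A_{k+1}|\,\psi(t_k)+10\ln n}{t_k}$$

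for every droplet with $|\partial A|=n$ and every shift $w$.

The left-hand side does not depend on $w$. Average over $w$, using lemma 3(i) and $12^K=O(n^{0.78})$. This gives

$$\tfrac12\{F(A)-F(\varnothing)\}\le\Sigma n+O(n^{0.78}\ln n),$$

which is less than $n$ for large $n$.

Hence there is an $n_0$, depending only on $\psi$ and the $t_k$, with the following property for every $L$. With probability at least $3/4$, no droplet with $|\partial A|\ge n_0$ satisfies the inequality of lemma 2(i).

We now exclude small droplets. Let $Q=[-n_0,n_0]^3$, and choose $\eta>0$ with $\eta|Q|<1$ and $\eta^2/2\le c$. Condition on $|h_i|\le\eta$ for all $i\in Q$. The fields remain independent and symmetric. By Hoeffding's lemma [18] they still obey $\psi$, so the preceding paragraph applies.

A droplet with $|\partial A|<n_0$ lies in $Q$. But no ground state has a minus cluster $D\subset Q$, since flipping it would lower the energy by at least $2|\partial D|-2\eta|Q|>0$.

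With conditional probability at least $3/4$, therefore, every ground state with plus boundary has $\sigma_0=+1$. The mirror statement holds for the minus boundary. Since $\sigma_0^+\ge\sigma_0^-$ always, by lemma 1,

$$m_L\ge\tfrac12\,\mathbb P(|h_0|\le\eta)^{|Q|}>0$$

uniformly in $L$. ∎

**Corollary.** *The hypotheses on $\psi$ and $t_k$ hold for $\psi(t)=s^2t^2/2$ with $0<s\le0.238$.*

*Proof.* Take $t_k=s^{-1}\sqrt{2S_k/V_k}$, which is allowed because $5^{3/2}<12$. Then $\Sigma=s\sum_k\sqrt{2S_kV_k}$.

By (6), the terms of this sum with $k=0,1,2,3$ are at most $1.625$, $1.299$, $0.645$ and $0.314$. Each later term is less than half its predecessor. Therefore

$$\Sigma\le s\,(1.625+1.299+0.645+0.628)<4.2\,s<1.\qquad∎$$

## 4. Gaussian and trimodal RFIM

We begin with Gaussian fields.

**Theorem 4.** *On the cubic lattice, the Gaussian RFIM is ferromagnetic for $h\le0.238$ and paramagnetic for $h\ge3.74$. On $\mathbb Z^d$ it is paramagnetic for $h\ge\sqrt{2/\pi}\,\mu$.*

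*Proof.* The Gaussian concentration inequality [18] is (4) with $\psi(t)=h^2t^2/2$. The corollary gives the first claim.

For the other two, $q(a)$ is largest at $a=0$. Thus

$$q_+=\sqrt{\frac2\pi}\int_0^{1/h}e^{-x^2/2}\,{\rm d}x<\sqrt{\frac2\pi}\,\frac1h ,$$

and theorem 2 gives the claim for $\mathbb Z^d$.

At $h=3.74$ the Taylor bound on the integrand gives

$$q_+\le\sqrt{\frac2\pi}\Big(\frac1h-\frac1{6h^3}+\frac1{40h^5}\Big)<0.2109 .$$

Pönitz and Tittmann [19] proved $\mu\le4.7387$ for $\mathbb Z^3$. So $q_+\mu<0.9994$, and $q_+$ decreases with $h$. ∎

The upper bound becomes more accurate as $d$ grows. The table uses the rigorous bounds on $\mu$ from [19].

| $d$ | bound on $\mu$ | proved: $h_{\rm c}\le$ | simulations [11, 20] |
|---|---|---|---|
| 3 | 4.7387 | 3.74 | 2.27 |
| 4 | 6.8040 | 5.43 | 4.18 |
| 5 | 8.8602 | 7.07 | 6.02 |
| 6 | 10.8886 | 8.69 | 7.78 |

In every dimension the bound lies strictly below the mean-field value $2d\sqrt{2/\pi}$.

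We now turn to the distribution (2).

**Theorem 5.**

*(a) On the cubic lattice, the trimodal RFIM is ferromagnetic if $0<p\le2/3$ and $h\sqrt{1-p}\le0.238$. In particular, $h_{\rm c}(1/3)\ge0.29$.*

*(b) On the cubic lattice, it is ferromagnetic for every $h$ if $p\ge1-10^{-6}$.*

*(c) On the diamond lattice, with $p=1/3$, it is paramagnetic for every $h\ge2$.*

*Proof.* (a) The left-hand side of (4) is a convex function of the pair

$$\big(g(h)-g(0),\,g(-h)-g(0)\big)\in[-h,h]^2 .$$

It suffices to check the corners, $g(x)=\pm x$ and $g(x)=\pm|x|$. Put $u=th$.

For $g=\pm x$ we have $p+(1-p)\cosh u\le e^{(1-p)u^2/2}$. This follows by comparing power series, because $(2j-1)!!\,(1-p)^{j-1}\ge1$ for $j\ge1$ and $p\le2/3$.

For $g=\pm|x|$, Hoeffding's lemma bounds the left-hand side of (4) by $u^2/8\le(1-p)u^2/2$. The corollary therefore applies with $s=h\sqrt{1-p}$.

(b) For $h>6$, every spin with a non-zero field follows that field. The ground states then do not depend on $h$, so we may assume $h\le7$.

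Let $\varphi(u)=e^u-1-u$. The variable $X=g(h_i)-g(0)$ satisfies $|X|\le7$, and it is non-zero with probability at most $10^{-6}$. Using $\ln y\le y-1$,

$$\ln\big[e^{t(X-[X])}\big]\le[\varphi(tX)]\le10^{-6}\varphi(7t)=:\psi(t).$$

This $\psi$ is bounded below by a multiple of $t^2$. Take $t_k=u_k/7$, with

$$u_0=10,\qquad u_1=8,\qquad u_k=4\cdot10^{2-k}\quad(k\ge2).$$

From $k=2$ on, successive terms $S_k/u_k$ have ratio below $1/2$. Hence

$$\sum_k\frac{S_k}{u_k}\le0.11+0.0176+2\times0.00173<0.132 .$$

Using $\varphi(u)\le u^2$ for $0\le u\le1$,

$$\sum_k\frac{V_k\,\varphi(u_k)}{u_k}\le2644+2236+375+\sum_{k\ge3}60\cdot2^{3-k}<6000 .$$

So $\Sigma<7\,(0.132+0.006)<1$, and theorem 3 applies.

(c) For $h\ge2$, an open interval of length $2$ contains at most one of the three field values. So $q_+=1/3$.

Every bond of the diamond lattice lies on a hexagon. Of the $3^5$ non-reversing five-step continuations of a bond, at least one is therefore not self-avoiding. Hence $\mu^5\le3^5-1$, so $q_+\mu<1$ and theorem 2 applies. ∎

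Part (b) shows that the mean-field prediction of order at arbitrarily strong fields [9] holds in three dimensions when $p$ is close to $1$. With an unspecified threshold, this could also be extracted from the methods of [3, 4]. The prediction fails for $p<p_{\rm c}^{\rm site}$, where the criterion of [6] gives $h_{\rm c}(p)\le6$.

## 5. Summary and outlook

We have bounded the averaged ground-state response of the RFIM on both sides by self-avoiding walks. For flat distributions the bounds give the exact formulas (8)–(11), which depend on the distribution through one number only. Together with a quantitative contour estimate, this confines the Gaussian critical field on the cubic lattice to $0.238\le h_{\rm c}/J\le3.74$. The upper end improves the earlier rigorous bound by a factor of four, and the lower end appears to be the first numerical one. We have also located explicit parts of the trimodal phase diagram asked for in [10].

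Three limitations remain.

- The exact formulas hold only in the paramagnetic phase, so they imply nothing about the critical exponents of the RFIM.
- Equality of the Gaussian and trimodal exponents still rests on simulations.
- We have no finite upper bound on $h_{\rm c}$ for $p=1/3$ on the cubic lattice. There $q_+\mu>1$, and a proof would have to use the randomness of the sites adjacent to the walk, which (7) treats as a worst case.

Using that randomness is also the natural way to lower the Gaussian bound further.
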